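\documentclass[a4paper,10pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{tikz-cd}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{thm}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fV}{\mathfrak V}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fT}{\mathfrak T}
\newcommand{\fP}{\mathfrak P}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\cO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Spec}{Spec}

\title{Gromov--Witten invariants of open surfaces and threefolds}
\author{Claude}
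\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For any smooth quasi-projective surface $U$, this paper proves that the primary logarithmic Gromov--Witten invariants of a normal-crossings compactification of $U$, in all genera and all nonzero degrees, do not depend on the compactification. For threefolds, these invariants are unchanged by any modification of the boundary whose centre contains only $(K+D)$-negative curves. For log Calabi--Yau threefolds whose boundary supports an ample divisor, the invariants of two compactifications agree wherever the compactifications agree. Examples show that they can change along the modified locus.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Logarithmic Gromov--Witten invariants~\cite{GS,Chen,AC}, like the Gromov--Witten invariants of exploded manifolds~\cite{uts,vfc}, are meant to count punctured curves in an open variety $U$ with prescribed behaviour at infinity. Their definition requires a choice: $U$ must be written as $X\setminus D$, where $X$ is compact and $D$ is a normal-crossings divisor. Logarithmic plurigenera and the mixed Hodge structure on $H^*(U)$ are defined using the same choice, and do not depend on it. It is natural to ask whether this is also true of the curve counts.

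One case is well understood. Blowing up a stratum of $D$ subdivides the tropical part of $(X,D)$ and preserves the logarithmic tangent bundle, and Abramovich and Wise~\cite{AW} proved that it preserves the virtual class. In general, however, two compactifications differ by blowups with other centres in $D$. These add new cones to the tropical part and alter the obstruction theory. They can change the virtual class, even on a surface; see Example~\ref{genus two}.

\smallskip
We show that in dimensions two and three the curve counts largely survive such changes. For surfaces, the primary invariants of every genus depend only on $U$ and on the divisorial valuations along which the curves go to infinity; see Corollary~\ref{surfaces}. In particular, they are preserved by every automorphism of $U$, and they are well defined for the complement of an arbitrarily singular curve.

For threefolds, the answer is governed by the curves in the centre of the modification. The main result, Theorem~\ref{main}, applies to any modification of the boundary whose centre contains no $(K_X+D)$-positive curve. If all curves in the centre are $(K_X+D)$-negative, the primary invariants of every genus are unchanged. If some are $(K_X+D)$-trivial, and the boundary is positive on these, then the invariants change only by cycles on which a puncture is confined to one of these curves. The second case includes log Calabi--Yau threefolds whose boundary supports an ample divisor. Parker~\cite{lag} encodes the invariants of log Calabi--Yau threefolds as lagrangian cycles in products of boundary divisors. Corollary~\ref{threefolds} shows that two such compactifications of $U$ give the same classes on the part of these products which they share. Examples~\ref{line} and~\ref{k3} show that neither this restriction nor the positivity of the boundary can be dropped. We prove nothing about centres containing $(K_X+D)$-positive curves, or about dimensions above three.

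\smallskip
The proof has two ingredients. Abramovich and Wise obtain a blowup of strata by pulling it back from the Artin fan of $X$. A general modification does not descend to the Artin fan, so in Lemma~\ref{stack} we construct an intermediate stack $Y$ to which it does descend. This stack remembers a thickened ample divisor containing the centre, and remembers only tropical information elsewhere. The difference of the two virtual classes is then pulled back from a class on the stack of curves in $Y$. The second ingredient is a bound on the dimension of the part of such a curve which lies outside the ample divisor. This bound, Lemma~\ref{restriction}, comes from the universal tropical structures of~\cite{uts,GS}. It shows that the difference class has too large a dimension to survive evaluation. No degeneration formula or factorization theorem is needed, and the centre may be singular.

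\smallskip
The closest earlier work is~\cite{AW}, whose treatment of stabilization we follow, and its extension to punctured curves by Johnston~\cite{Johnston}. For ordinary Gromov--Witten invariants, blowups along smooth centres were studied by Gathmann~\cite{Gathmann}, Hu~\cite{Hu}, Lai~\cite{Lai}, Manolache~\cite{Manolache}, and He, Hu, Ke and Qi~\cite{HHKQ}. The principle that dimension counts give all-genus results in dimension at most three goes back to~\cite{Hu}. In genus zero, Keel and Yu~\cite{KY} count analytic curves in affine log Calabi--Yau varieties in a way which is intrinsic to $U$. The groupoid defining $Y$ is a logarithmic version of the twisted pair groupoids of Gualtieri, Li and Pym~\cite{GLP}.

\section{Notation and definitions}

We work over $\mathbb C$, and all Chow groups have rational coefficients. A \emph{pair} $(X,D)$ is a smooth projective variety $X$ with a simple normal-crossings divisor $D=D_1+\dots+D_s$. We write $d$ for the dimension of $X$, and $T:=T_X(-\log D)$. A \emph{stratum} is a connected component of an intersection of some of the $D_j$. We call $(X,D)$ a \emph{compactification} of $U:=X\setminus D$.

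\subsection{Invariants and boundary modifications}

\emph{Numerical data} $\Gamma$ consists of a genus $g$, a nonzero class $\beta\in H_2(X)$, and $n$ markings. The $i$th marking is either an \emph{interior marking}, or a \emph{contact marking} of order $m_i>0$ along one component $D_{j(i)}$. We require $D_j\cdot\beta$ to be the sum of the orders along $D_j$. Contact with a deeper stratum is reduced to this case by blowing up strata~\cite{AW}.

Let $\mathcal M_\Gamma(X,D)$ be the stack of stable logarithmic maps with this data. It has an evaluation map to the product $X_\Gamma$ of one copy of $X$ for each interior marking and one copy of $D_{j(i)}$ for each contact marking. The primary invariants are integrals over the class
\[
\GW_\Gamma(X,D):=\ev_*[\mathcal M_\Gamma(X,D)]^{\vir}\in A_*(X_\Gamma).
\]

\begin{defn}
A \emph{boundary modification} $\pi:(X',D')\to(X,D)$ is a morphism between two compactifications of $U$ which is the identity on $U$. Its \emph{centre} is the smallest closed subset $Z\subset D$ outside which $\pi$ is an isomorphism.
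\end{defn}

The centre has codimension at least two in $X$. As $X$ is smooth, $\pi$ is the blowup of an ideal $I$ with zero set $Z$. The \emph{lift} $\Gamma'$ of $\Gamma$ has the same contact orders along the strict transforms of the $D_j$. Its degree is the unique class over $\beta$ which has intersection number zero with every exceptional divisor. We also write $\pi$ for the induced map $X'_{\Gamma'}\to X_\Gamma$.

If $\pi$ is toroidal, that is, induced by a subdivision of the cone complex of $(X,D)$, then the theorem of Abramovich and Wise~\cite[Theorem 1.1.1]{AW} gives
\begin{equation}\label{AW}
\pi_*\GW_{\Gamma'}(X',D')=\GW_\Gamma(X,D).
\end{equation}

\subsection{Stacks of curves}\label{stacks}

For a smooth Artin stack $Y$ of finite type with affine stabilizers, let $\fM(Y)$ be the derived stack of maps to $Y$ from prestable curves of genus $g$ with $n$ markings. It is algebraic~\cite{HR}. A smooth map $Y_1\to Y_2$ induces a quasi-smooth map $\fM(Y_1)\to\fM(Y_2)$, with tangent complex $R\Gamma(C,f^*T_{Y_1/Y_2})$ at $f:C\to Y_1$. Write $\Mb(X)\subset\fM(X)$ for the open substack of stable maps of class $\beta$. Derived structures are used only to keep track of obstruction theories. Dimension always means the dimension of the underlying classical stack.

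We use the following properties of the Chow groups of Artin stacks of finite type with affine stabilizers~\cite{Kresch,Khan}. They vanish in degrees above the dimension, and satisfy excision. A quasi-smooth map $q$ has a virtual pullback $q^!$, defined after any base change. Virtual pullbacks are functorial, and commute with pushforward along proper maps of Deligne--Mumford type. Finally, pushforward along a finite surjection is surjective. This last property reduces by excision to quotient stacks, and hence to algebraic spaces.

\subsection{Tropical structure}\label{tropical}

The divisors $D_j$ define a smooth map
\[
X\longrightarrow\A:=[\mathbb A^s/\mathbb G_m^s]
\]
with relative tangent bundle $T$. A logarithmic map from a logarithmic curve to $\A$ is the same thing as a piecewise integral-affine map from the associated tropical curve to $[0,\infty)^s$. No balancing condition is imposed.

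Let $\fL$ be the stack of basic logarithmic maps to $\A$ with the genus and contact orders of $\Gamma$. We need three standard facts.
\begin{enumerate}
\item[(L1)] The stack $\fL$ is logarithmically smooth, of pure dimension $3g-3+n$. The stratum of maps of tropical type $\tau$ has codimension $\dim P_\tau$, where $P_\tau$ is the cone of possible vertex positions and edge lengths~\cite{GS,AW}.
\item[(L2)] The forgetful map $\fL\to\fM(\A)$ is representable and finite~\cite{Chen,AC}.
\item[(L3)] We have $\mathcal M_\Gamma(X,D)=\fL\times_{\fM(\A)}\Mb(X)$, and its virtual class is the virtual pullback of $[\fL]$; see~\cite{AW}.
\end{enumerate}
The cone $P_\tau$ is dual to the basic monoid of~\cite{GS}, and is the base of the universal extension of tropical structure constructed in~\cite{uts}. Fact (L2) is proved in~\cite{Chen,AC} for stable maps to a projective pair. This implies the stated form, because any family of maps to $\A$ lifts, locally on the base, to a family of stable maps to some projective pair.

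On a component not mapped into the boundary, a logarithmic map meets the boundary only at nodes and at contact markings, and at the latter it has the prescribed order.

\section{Construction of a stack carrying the modification}

We first arrange that the centre contains no stratum.

\begin{lemma}\label{clean}
Given a boundary modification $\pi$ with centre $Z$, there is a commutative diagram of boundary modifications
\[
\begin{tikzcd}
\tilde X'\rar{b'}\dar{\tilde\pi}&X'\dar{\pi}\\
\tilde X\rar{b}&X
\end{tikzcd}
\]
in which $b$ and $b'$ are toroidal, and the centre of $\tilde\pi$ lies in $b^{-1}(Z)$ and contains no stratum of $\tilde X$.
\end{lemma}

\begin{proof}
Let $J$ be the monomial saturation of $I$. This is the smallest ideal containing $I$ which is locally generated by monomials in equations for the $D_j$. Choose a toroidal modification $b$ which makes $J$ invertible, and write $I\cO_{\tilde X}=J\cdot I_1$. Monomial saturation commutes with logarithmically smooth pullback~\cite[Section 3.4]{ATW}, so the saturation of $I_1$ is the unit ideal. The ideal of a stratum is monomial, so the zero set of $I_1$ contains no stratum.

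Pulling back the subdivision which defines $b$ gives a toroidal modification of $X'$, possibly singular. It is the normalized blowup of $\tilde X$ along $I_1$. Let $\tilde X'$ be a projective toroidal resolution of it which is an isomorphism over its smooth locus. The centre of $\tilde\pi$ then lies in the zero set of $I_1$.
\end{proof}

For the rest of this section and the next, fix $\Gamma$, and assume that $Z$ contains no stratum.

\begin{lemma}\label{divisor}
There is an effective ample divisor $W=2W_0$ on $X$ such that $\cO(-W)\subset I$, no stratum lies in $W$, and every irreducible curve $C\subset W$ with $W\cdot C\leq W\cdot\beta$ lies in $Z$.
\end{lemma}

\begin{proof}
Fix a projective embedding of $X$, and choose $a_0$ so that $I(a_0)$ is globally generated. Let $W_0$ be the zero scheme of a general section of $I(a)$, where $a\geq a_0$. It contains no stratum. If $C\not\subset Z$ is an irreducible curve, the image of $H^0(I(a))$ in $H^0(C,\cO(a))$ has dimension at least $a-a_0+1$. Curves of degree at most $\deg\beta$ form a bounded family. Once $a-a_0$ exceeds the dimension of this family, $W_0$ contains none of its members other than those in $Z$.
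\end{proof}

\begin{lemma}\label{stack}
The map $X\to\A$ factors into smooth maps $X\to Y\to\A$, where $Y$ is an Artin stack of finite type with affine stabilizers and $X\to Y$ is surjective, so that the following hold.
\begin{enumerate}
\item\label{y1} The map $T_{X/Y}\to T$ is the inclusion of $T(-W)$.
\item\label{y2} The divisor $W$ is the inverse image of a Cartier divisor $W_Y\subset Y$, and $W\to W_Y$ has a left inverse $\rho:W_Y\to W$ which is bijective on points. On the reduced substack of $W_Y$, the line bundles $\cO(W_Y)$ and $\rho^*\cO(W)$ are isomorphic.
\item\label{y3} There is a blowup $Y'\to Y$ with $X'=X\times_YY'$, and every component of $D'$ is pulled back from $Y'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We modify the groupoid $R:=X\times_\A X$ so that it acts trivially on $W$. Write $\mathsf s,\mathsf t:R\to X$ for its source and target maps, which are smooth of relative dimension $d$, and $\mathsf e:X\to R$ for its unit.

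\smallskip
\noindent\emph{The groupoid.}
Let $R_1\to R$ be the dilatation of $R$ along $\mathsf e(W)\subset \mathsf s^{-1}(W)$; see~\cite{MRR}. It is an isomorphism outside $\mathsf s^{-1}(W)$, and its image misses $\mathsf s^{-1}(W)\setminus\mathsf e(W)$. Near $\mathsf e(W)$, let $x_1,\dots,x_d$ be equations for $\mathsf e(X)$, and let $w$ be an equation for $W_0$. Then
\[
R_1=\Spec\cO_R\left[\frac{x_1}{\mathsf s^*w^2},\dots,\frac{x_d}{\mathsf s^*w^2}\right].
\]
Thus $\mathsf s:R_1\to X$ is smooth, and its fibres over $W$ are affine spaces. The function $\mathsf t^*w-\mathsf s^*w$ lies in $(x_1,\dots,x_d)$, so on $R_1$ it is divisible by $\mathsf s^*w^2$. Therefore $\mathsf t^*w/\mathsf s^*w$ is a unit near $\mathsf s^{-1}(W)$, and $\mathsf s^{-1}(W)$ is open and closed in $\mathsf t^{-1}(W)$. Let $R_W$ be obtained from $R_1$ by removing the rest of $\mathsf t^{-1}(W)$.

Suppose that $S\to R$ is a map for which $\mathsf s^{-1}(W)$ and $\mathsf t^{-1}(W)$ are Cartier divisors on $S$. By the universal property of dilatations, it lifts to $R_W$ if and only if these two divisors are equal and map into $\mathsf e(X)$. The lift is then unique. This condition is preserved by inversion, so inversion lifts to $R_W$, and $\mathsf t:R_W\to X$ is smooth. The condition also holds for the unit, and for the composition map $R_W\times_XR_W\to R$. Hence $R_W$ is a smooth groupoid over $X$. It is quasi-affine over $X\times X$.

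Set $Y:=[X/R_W]$. The map $Y\to\A$ is smooth, because its composition with the smooth cover $X\to Y$ is smooth.

\smallskip
\noindent\emph{The three properties.}
The bundle $T_{X/Y}$ is the normal bundle of the unit in $R_W$, so the displayed formula gives~(\ref{y1}).

The maps $\mathsf s$ and $\mathsf t$ agree on $\mathsf s^{-1}(W)=\mathsf t^{-1}(W)$. So $W$ is invariant, and $W_Y$ is the classifying stack of a smooth group scheme over $W$. Let $\rho$ be its projection to $W$. The fibres of this group scheme are affine spaces, and so have no nontrivial characters. This gives~(\ref{y2}).

The ideals $\mathsf s^*I$ and $\mathsf t^*I$ both contain the ideal of $\mathsf s^{-1}(W)$, and they agree modulo that ideal. So $I$ descends to $Y$. Let $Y'$ be its blowup. Blowing up commutes with flat base change, so $X'=X\times_YY'$. The strict transforms of the $D_j$ are invariant because the $D_j$ are. The exceptional locus is invariant, and lies over $W$, where the groupoid acts through connected groups. Each of its components is therefore invariant. This gives~(\ref{y3}).
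\end{proof}

We use $\rho$ to identify points of $W_Y$ with points of $W$. In particular, it makes sense to say that a curve in $Y$ meets $Z$. The \emph{$W$-degree} of a curve in $Y$ is the degree of $\cO(W_Y)$ on it. By~(\ref{y1}), the complex $T_{Y/\A}$ lies in degrees $-1$ and $0$, is acyclic outside $W_Y$, and has determinant $\cO(dW_Y)$.

\section{Families of curves in the stack $Y$}

Consider the quasi-smooth map
\[
q:\Mb(X)\longrightarrow\fM(Y).
\]
Every curve in its image has total $W$-degree $W\cdot\beta$, has nonnegative $W$-degree on each component, and has no unstable component of $W$-degree zero. These conditions are open. Choose a quasi-compact open substack $\fV\subset\fM(Y)$ which contains the image of $q$, and on which they hold. By Lemma~\ref{divisor}, if a component of a curve in $\fV$ maps into $W_Y$, then its image in $W$ is either a point or a curve in $Z$.

Let $\fN\subset\fV$ be the set of curves whose projection to $\A$ lifts to $\fL$. It is closed by (L2). Let $\fB\subset\fN$ be the closed subset of curves which meet $Z$. Evaluation maps $q^{-1}(\fN)$ to $X_\Gamma$. Set
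\[
v:=3g-3+n+d\,W\cdot\beta .
\]

\begin{lemma}\label{difference}
There is a class $\gamma\in A_v(\fB)$ such that
\[
\pi_*\GW_{\Gamma'}(X',D')-\GW_\Gamma(X,D)=\ev_*q^!\gamma .
\]
\end{lemma}

\begin{proof}
We express each term using a class on $\fN$, and then apply excision.

\smallskip
\noindent\emph{The class for $X$.}
The map $\fV\to\fM(\A)$ has relative virtual dimension $d\,W\cdot\beta$. Take the virtual pullback of $[\fL]$ to $\fL\times_{\fM(\A)}\fV$, and push it forward to a class $a\in A_v(\fN)$. By (L3) and functoriality, $\ev_*q^!a=\GW_\Gamma(X,D)$.

\smallskip
\noindent\emph{The class for $X'$.}
Define $\A'$ and $\fL'$ using $(X',D')$ and $\Gamma'$. By Lemma~\ref{stack}, the map $X'\to\A'$ factors through a smooth map $Y'\to\A'$. As in~\cite{AMW,AW}, let $\fV'$ be the derived stack of commutative diagrams
\[
\begin{tikzcd}
C'\rar\dar{c}&Y'\dar\\
C\rar&Y
\end{tikzcd}
\]
in which $C\to Y$ belongs to $\fV$, the map $c$ is a contraction of rational tails and bridges, the map $C'\to C\times_YY'$ is stable, and the exceptional divisors have total degree zero on $C'$. This stack has three properties.

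First, $\fV'\to\fM(Y')$ is \'etale. Indeed, a contraction extends uniquely to any deformation of $C'$, and the map to $Y$ then descends uniquely because $Rc_*\cO_{C'}=\cO_C$.

Second, $\fV'\to\fV$ is proper and of Deligne--Mumford type. It is closed in the stack of stable maps to the fibres of $C\times_YY'$ over $\fV$. Their degree is bounded, because $Y'\to Y$ has a relatively ample divisor supported on the exceptional locus.

Third, $\Mb(X)\times_\fV\fV'$ is the stack $\Mb(X')$ of stable maps in the lifted class. This follows from $X'=X\times_YY'$, with $C\to X$ the stabilization of $C'\to X$.

Take the virtual pullback of $[\fL']$ to $\fL'\times_{\fM(\A')}\fV'$. Its dimension is $v$, because $\det T_{Y'/\A'}$ differs from the pullback of $\det T_{Y/\A}$ by exceptional divisors. The image of this stack in $\fV$ lies in $\fN$. To see this, note that a logarithmic map $C'\to\A'$ induces one to $\A$. The line bundles $\cO(D_j)$ have degree zero on the components contracted by $c$. So the tropical map to $[0,\infty)^s$ is constant on contracted tails and affine across contracted bridges, and it descends to $C$; compare~\cite[Appendix B]{AMW}.

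Pushing forward therefore gives a class $a'\in A_v(\fN)$. By the third property and (L3), $\ev_*q^!a'=\pi_*\GW_{\Gamma'}(X',D')$.

\smallskip
\noindent\emph{Excision.}
Away from $Z$, the map $Y'\to Y$ is an isomorphism, and $Y'\to\A'$ factors through the open substack $\A\subset\A'$. The two constructions therefore coincide over curves which do not meet $Z$. So $a'-a$ is the pushforward of a class $\gamma\in A_v(\fB)$.
\end{proof}

The class $\gamma$ need not vanish, since curves with components inside $W_Y$ may be obstructed. We separate those components from the rest.

\begin{defn}
Let $C\to Y$ be a curve in $\fV$. Its \emph{inner curves} $G_1,\dots,G_m$ are the connected components of the union of those irreducible components which map into $W_Y$. Its \emph{outer curve} $C^o$ is the union of the remaining components. Each of these curves carries the markings of $C$ which lie on it, and a further marking at each node joining an inner curve to $C^o$.
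\end{defn}

The outer curve may be empty or disconnected. Suppose that $G_i$ has arithmetic genus $h_i$, is attached at $k_i$ nodes, and carries $l_i$ of the original markings. Set $k:=\sum k_i$ and $l:=\sum l_i$. The stack of prestable curves with the same genera and markings as the connected components of $C^o$ has dimension
\begin{equation}\label{mu}
\mu:=3g-3+n-\sum_i(3h_i-3+2k_i+l_i).
\end{equation}
Write $\fM^o(\cdot)$ for the derived stack of maps from such curves.

\begin{lemma}\label{smooth}
Let $f:C^o\to Y$ have $W$-degree $w^o$, with no component mapped into $W_Y$. For any set $P$ of markings of $C^o$, the map
\[
\fM^o(Y)\longrightarrow\fM^o(\A)\times_{\A^P}Y^P
\]
is smooth at $f$, of relative dimension $dw^o$.
\end{lemma}

\begin{proof}
The tangent complex is $R\Gamma\big(C^o,f^*T_{Y/\A}(-\sum_{p\in P}p)\big)$. The complex $f^*T_{Y/\A}$ lies in nonpositive degrees, and is acyclic outside a finite set. So there is no cohomology in positive degrees. This complex has rank zero and degree $dw^o$, so the Euler characteristic is $dw^o$.
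\end{proof}

The restriction of a logarithmic map to a subcurve may have negative contact orders, so (L1) does not apply to it directly. The next lemma shows that the same bound nevertheless holds.

\begin{lemma}\label{restriction}
Fix a tropical type of map in $\fL$, together with a decomposition of its domain into $C^o$ and the $G_i$. The restrictions to $C^o$ of maps of this type form a subset of $\fM^o(\A)$ of dimension at most $\mu$. If $C^o$ has a node, or has a component mapped into the boundary of $\A$, then this dimension is at most $\mu-1$.
\end{lemma}

\begin{proof}
Take a logarithmic map of the given type over a logarithmic point. After enlarging the monoid of this point, subdivide each of the $k$ edges leaving $C^o$ at its midpoint. This inserts a rational component at each of the corresponding nodes, and does not change the underlying map on $C^o$. Now discard everything beyond these new components, and give each of them two markings of contact order zero. The result is a logarithmic curve $C^+$, which consists of $C^o$ and $k$ rational tails, each with three special points.

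The tropical map restricts to $C^+$. Since there is no balancing condition, it defines a logarithmic map $C^+\to\A$. The underlying map on $C^o$ is the one we started with.

By (L1), the stack of logarithmic maps with the genera and markings of $C^+$ has dimension $\mu+k$. Our map lies in a stratum of codimension $\dim P^+$, where $P^+$ is its universal cone. We can vary the length of each tail edge slightly, moving only the vertex at its end. That vertex stays in the same face of $[0,\infty)^s$, because it was an interior point of an edge. These $k$ deformations are independent, so $\dim P^+\geq k$. They fix all vertex positions and edge lengths within $C^o$. If one of these positions or lengths is nonzero, rescaling the whole tropical curve is a further independent deformation, and $\dim P^+\geq k+1$.

The stratum therefore has dimension at most $\mu$, or $\mu-1$ respectively. Its map to $\fM^o(\A)$ is representable. This follows from (L2), because an automorphism of $C^+\to\A$ which is trivial over $C^o$ is also trivial on the tails and on the line bundles over them. The image of a representable map has dimension at most that of its source.
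\end{proof}

\section{Independence of the compactification}

\begin{thm}\label{main}
Let $\pi:(X',D')\to(X,D)$ be a boundary modification with centre $Z$, where $X$ has dimension two or three. Suppose that $(K_X+D)\cdot C\leq0$ for every irreducible curve $C\subset Z$, and let $Z_0$ be the union of the curves for which equality holds. Suppose also that some divisor $A=\sum a_jD_j$, with all $a_j>0$, has positive degree on every curve in $Z_0$.

Then for all numerical data $\Gamma$, of any genus, the class
\[
\pi_*\GW_{\Gamma'}(X',D')-\GW_\Gamma(X,D)
\]
is supported on the closed subset of $X_\Gamma$ where some contact marking lies in $Z_0$. In particular, it is zero if $Z_0$ is empty.
\end{thm}

\begin{proof}
There are four steps. We split the class $\gamma$ according to the inner curves of its support. We then push each piece forward along a proper map which forgets the inner curves, and bound the dimension of the image. Finally, we show that this bound forces the piece to vanish unless a contact marking lies in $Z_0$.

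Write $X_0$ for the variety $X$ in the statement. By Lemma~\ref{clean} and equation~(\ref{AW}), we may replace $\pi$ by $\tilde\pi$, provided that we compose all evaluation maps with $b$. So from now on, the centre $Z\subset X$ contains no stratum, there is a toroidal modification $b:X\to X_0$, and $\ev$ takes values in $(X_0)_\Gamma$. The subset $Z_0$ and the divisor $A$ remain on $X_0$.

The class $K_X+D$ is pulled back from $X_0$. So it is nonpositive on each curve $C\subset Z$, and it is zero on $C$ only if $b(C)$ is a point or lies in $Z_0$. The divisor $b^*A$ has a positive coefficient along every component of $D$.

\smallskip
\noindent\emph{Step 1: splitting the curves.}

Consider an irreducible component of $\fB$, and decompose its generic curve into an outer curve and inner curves $G_1,\dots,G_m$. We allow $m=0$. The gluing map
\[
\fM^o(Y)\times_{Y^k}\prod_i\fM_{h_i,k_i+l_i}(Y)\longrightarrow\fM(Y)
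\]
is finite. Let $\fS$ be the closure of the decomposed generic curve in the inverse image of $\fV$. Then $\fS$ is finite and surjective over the chosen component. Hence the class $\gamma$ from Lemma~\ref{difference} is a sum of pushforwards of classes $\gamma_\fS\in A_v(\fS)$, one for each component. It suffices to prove that each $\ev_*q^!\gamma_\fS$ is supported where required.

Each $G_i$ maps to $W$ by $\rho$. Let $\delta_i\in H_2(X)$ be its class, and set
\[
c_i:=-(K_X+D)\cdot\delta_i\geq0 .
\]
If $\delta_i=0$, then $G_i$ maps to a point of $W$, and we call it \emph{constant}. In this case $k_i\geq1$ because $\beta\neq0$, and $2h_i-2+k_i+l_i>0$ by stability. Otherwise $G_i$ maps into $Z$, and $d=3$. Let $w^o$ be the $W$-degree of the outer curve.

\smallskip
\noindent\emph{Step 2: forgetting the inner curves.}

Define
\[
\fT:=\fM^o(Y)\times_{Y^k}\prod_i\Mb_{h_i,k_i+l_i}(X,\delta_i),
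\qquad
\fP:=\fM^o(Y)\times_{Y^k}X^k .
\]
Evaluating the inner curves at their attaching nodes, and at their original markings, gives a proper map
\[
p:\fT\longrightarrow\fP\times X_0^l .
\]

A decomposed curve in $Y$ can be lifted to $X$ in two stages: first lift the inner curves, and then lift the outer curve with prescribed values at the $k$ nodes. So over $\fS$ we have $q^!=q_o^!\,q_{\mathrm{in}}^!$, where
\begin{align*}
q_{\mathrm{in}}&:\prod_i\Mb_{h_i,k_i+l_i}(X,\delta_i)\longrightarrow\prod_i\fM_{h_i,k_i+l_i}(Y),\\
q_o&:\Mb^o(X)\longrightarrow\fP .
\end{align*}
Here $\Mb^o(X)$ is the stack of stable maps from the outer curve, of class $\beta-\sum\delta_i$. The map $q_o$ is quasi-smooth, since its tangent complex is the cohomology of $T(-W)$ twisted down by the $k$ nodes.

Set $\gamma_1:=q_{\mathrm{in}}^!\gamma_\fS$. By Lemma~\ref{stack} and equation~(\ref{mu}), its dimension is
\begin{align}
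\dim\gamma_1&=v+\sum_i\big(d(1-h_i)+c_i-d\,W\cdot\delta_i\big)\notag\\
&=\mu+dw^o+\sum_i\big((3-d)(h_i-1)+2k_i+l_i+c_i\big).\label{upper}
\end{align}

The class $\gamma_1$ lives on the inverse image $\fT_\fS$ of $\fS$, which is closed in the open part of $\fT$ lying over $\fV$. Replace $\fM^o(Y)$ by a quasi-compact open substack containing the images of $\fS$ and $\Mb^o(X)$, and extend $\gamma_1$ to the closure of $\fT_\fS$. This extension does not affect $q_o^!\gamma_1$, because all stable maps of class $\beta$ lie over $\fV$.

Let $\fP_\fS\subset\fP\times X_0^l$ be the image of this closure. Evaluation factors through $\Mb^o(X)\times X_0^l$, and $q_o^!$ commutes with $p_*$. Therefore
\[
\ev_*q^!\gamma_\fS=\ev_*q_o^!\,p_*\gamma_1,\qquad p_*\gamma_1\in A_*(\fP_\fS).
\]
This class vanishes if $\dim\fP_\fS<\dim\gamma_1$.

\smallskip
\noindent\emph{Step 3: the dimension of $\fP_\fS$.}

Let $\fS^o$ be the closure of the image of $\fS$ in $\fM^o(Y)$. The projection of $\fP_\fS$ to $\fP$ lies in $\fS^o\times_{Y^k}X^k$. This stack is smooth over $\fS^o$, so its dimension can be computed over any dense open subset of $\fS^o$. Choose this subset so that its curves have no component in $W_Y$, and are restrictions of logarithmic maps of a single tropical type. Over it, Lemma~\ref{smooth} shows that
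\[
\fP\longrightarrow\fM^o(\A)\times_{\A^k}X^k
\]
is smooth of relative dimension $dw^o$. Lemma~\ref{restriction} bounds the dimension of the image in $\fM^o(\A)$. It remains to count the possible values in $X$ of the nodes, over a given point of $\A^k$.

A point of $\A$ on exactly $r$ boundary divisors has automorphism group $\mathbb G_m^r$. Since $W$ contains no stratum, the points of $W$ over it form a set of dimension at most $d-r-1$. In particular, $r\leq d-1$ whenever this set is nonempty. If $G_i$ is constant, then its $k_i$ nodes map to one point of $W$. Suppose that generically this point lies on $r_i$ components of $D$. The nodes of $G_i$ then contribute at most
\[
\phi_i:=d-r_i-1+k_ir_i .
\]
If $G_i$ is not constant, each node separately contributes at most $(d-r-1)+r=2$, so we set $\phi_i:=2k_i$.

Set $\epsilon:=1$ if the generic outer curve has a node, or a component in the boundary, or an original marking mapped to $Z$. Otherwise set $\epsilon:=0$. In the first two cases, Lemma~\ref{restriction} improves our bound by one. In the third case, apply Lemma~\ref{smooth} with that marking added to $P$. As $Z$ contains no stratum, it has codimension at least one in each fibre of $Y\to\A$, so the bound again improves by one.

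Finally, consider the factor $X_0^l$. Markings on a constant $G_i$ have the same image as its nodes. If $G_i$ is not constant but is contracted by $b$, then its markings map to a finite subset of $X_0$, because $Z$ contains only finitely many curves. In these two cases set $\lambda_i:=0$. In the remaining case the markings map to $b(Z)$, which has dimension one, and we set $\lambda_i:=l_i$. Altogether,
\[
\dim\fP_\fS\leq\mu+dw^o-\epsilon+\sum_i(\phi_i+\lambda_i).
\]
Subtracting this from~(\ref{upper}) gives
\begin{equation}\label{excess}
\dim\gamma_1-\dim\fP_\fS\geq\epsilon+\sum_ie_i,
\end{equation}
where $e_i$ is given by the following table.
\[
\begin{array}{c|l|l}
d&\text{inner curve }G_i&e_i\\ \hline
2&\text{constant, }r_i=0&h_i+2k_i+l_i-2\\
2&\text{constant, }r_i=1&h_i+k_i+l_i-1\\
3&\text{constant}&l_i+(2-r_i)(k_i-1)\\
3&\text{not constant, contracted by }b&l_i\\
3&\text{not contracted by }b&c_i
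\end{array}
\]
Every $e_i$ is nonnegative. When $d=2$, every $e_i$ is positive, since $k_i\geq1$ and $2h_i-2+k_i+l_i>0$.

\smallskip
\noindent\emph{Step 4: the case of equality.}

Suppose that $\ev_*q^!\gamma_\fS\neq0$. By Step 2 and~(\ref{excess}), the number $\epsilon$ and all the $e_i$ are zero. So the generic outer curve is smooth, meets the boundary only at its contact markings and at the $k$ attaching nodes, and can meet $Z$ only at those nodes. The whole curve meets $Z$, because it belongs to $\fB$. Hence some inner curve $G_i$ meets $Z$, and so lies in $Z\subset D$. When $d=2$ this contradicts $e_i=0$, and the proof is complete.

Let $d=3$. The table shows that $c_i=0$, so $b(G_i)$ is either a point or a union of curves in $Z_0$. Thus $b^*A\cdot\delta_i\geq0$, with equality only if $b(G_i)$ is a point. In that case $k_i\geq1$, since $b_*\beta\neq0$.

For a logarithmic map, the degree of $\cO(D_j)$ on a subcurve is the sum of the outgoing slopes of the $j$th tropical coordinate. Therefore
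\[
b^*A\cdot\delta_i=\sum_{x}\operatorname{ord}_x(b^*A)-\sum_{y}\operatorname{ord}_y(b^*A).
\]
The first sum is over the contact markings $x$ on $G_i$, taken with their prescribed orders. The second is over the nodes $y$ attaching $G_i$, with orders of vanishing measured on the outer curve. Each term of the second sum is positive, because these nodes map to $D$. The first sum is therefore positive, so $G_i$ carries a contact marking.

If $b(G_i)$ were a point, the table would give $e_i\geq l_i>0$. So $b(G_i)\subset Z_0$, and this contact marking is mapped to $Z_0$. That is a closed condition, so it holds for every curve in $\fS$. Hence $\ev_*q^!\gamma_\fS$ is supported where this marking lies in $Z_0$, as required.
\end{proof}

Now let $(X_1,D^1)$ and $(X_2,D^2)$ be any two compactifications of $U$. Let $V$ be the largest open subset on which the identity of $U$ extends to an isomorphism between open subsets of $X_1$ and $X_2$. Resolving the graph gives a third compactification $(X_3,D^3)$ which dominates both, and is isomorphic to both over $V$.

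Let $\Gamma_1$ be numerical data on $X_1$ whose contact divisors meet $V$. Equivalently, the corresponding valuations are also divisors on $X_2$. The degree of the lift $\Gamma_3$ has intersection number zero with every other component of $D^3$. So $\Gamma_3$ is also the lift of unique numerical data $\Gamma_2$ on $X_2$. Applying Theorem~\ref{main} to both maps from $X_3$ gives the following two corollaries.

\begin{cor}\label{surfaces}
Let $U$ be any smooth quasi-projective surface. Then in every genus, $\GW_{\Gamma_1}(X_1,D^1)$ and $\GW_{\Gamma_2}(X_2,D^2)$ are both pushforwards of $\GW_{\Gamma_3}(X_3,D^3)$. In particular, the virtual number of curves passing through given points of $U$, with any chosen set of contact markings fixed, is the same for $X_1$ and $X_2$.
\end{cor}

\begin{proof}
Both centres are finite, so the hypotheses of Theorem~\ref{main} hold with $Z_0$ empty.
\end{proof}

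\begin{cor}\label{threefolds}
Let $U$ be a threefold. Suppose that for $i=1,2$, the class $-(K_{X_i}+D^i)$ is nef, and $D^i$ is the support of an effective ample divisor. Then in every genus, $\GW_{\Gamma_1}(X_1,D^1)$ and $\GW_{\Gamma_2}(X_2,D^2)$ have the same restriction to the open set where all markings lie in $V$.
\end{cor}

\begin{proof}
Both centres are disjoint from $V$, so both classes agree on this open set with $\GW_{\Gamma_3}(X_3,D^3)$.
\end{proof}

If $-(K_X+D)$ is ample, then $Z_0$ is always empty. For example, the primary invariants of $\PP^3$ relative to a simple normal-crossings surface of degree at most three are unchanged by every boundary modification.

We finish with three examples which mark the limits of Theorem~\ref{main}.

\begin{example}\label{line}
\emph{The invariants of an affine log Calabi--Yau threefold can change along $Z_0$.} Let $X=\PP^1\times\mathbb F_1$, let $e\subset\mathbb F_1$ be the $(-1)$-curve, and set $Q:=\PP^1\times e$ and $Z:=\{0\}\times e$. In the anticanonical embedding $Z$ is a line, with normal bundle $\cO\oplus\cO(-1)$, so a general hyperplane section $D$ containing $Z$ is smooth. The divisor $D$ is ample, and $K_X+D=0$. We have $D\cap Q=Z+R$, where $R$ is an irreducible curve of bidegree $(1,1)$.

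Take $g=0$, $\beta=[Z]$, and one contact marking. The virtual dimension is one. The curves of class $\beta$ are the fibres $\{x\}\times e$, so by (L2) the moduli stack is finite over $Z\cup R$. It surjects onto $Z$, since $\cO(D)|_Z\cong\cO(z)$ for each $z\in Z$. As it has the expected dimension, its virtual class is a positive combination of its components. Hence $\GW_\Gamma(X,D)=a[R]+a'[Z]$ with $a,a'>0$.

Let $X'$ be the blowup of $X$ along $Z$, with exceptional divisor $E\cong\mathbb F_1$. The only curve in $E$ of the lifted class is the negative section, which is the intersection of $E$ with the strict transform $Q'\cong Q$. So the curves of the lifted class are the fibres of $Q'$. The strict transform of $D$ meets $Q'$ only in $R$. The new moduli stack is therefore finite over $R$, and it agrees with the old one away from $Z$. We conclude that
\[
\pi_*\GW_{\Gamma'}(X',D')-\GW_\Gamma(X,D)=-a'[Z]\neq0 .
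\]
\end{example}

\begin{example}\label{k3}
\emph{The hypothesis on $A$ cannot be omitted.} Let $S$ be a projective K3 surface containing a $(-2)$-curve $C$, and let $(X,D)=(S\times\PP^1,S\times\{0,\infty\})$. Take $g=n=0$ and $\beta=[C]$. The moduli stack is the $\PP^1$ parametrizing fibres of $C\times\PP^1$. This surface has normal bundle $\cO(-2,0)$, so the obstruction line bundle is trivial, and the invariant is $0$.

Now blow up $C\times\{\infty\}$. The moduli stack is unchanged, but the strict transform of $C\times\PP^1$ has normal bundle $\cO(-2,-1)$. The obstruction line bundle becomes $\cO(-1)$, and the invariant is $-1$, although there are no markings.
\end{example}

\begin{example}\label{genus two}
\emph{Virtual classes can change on a surface.} For constant maps of genus two to a surface, the moduli stack is $\Mb_2\times X$. Its virtual class is the Euler class of $\mathbb E^\vee\otimes T$, where $\mathbb E$ is the Hodge bundle. Since $c_1(\mathbb E)^2=2c_2(\mathbb E)$, the pushforward of this class to $\Mb_2$ is $(K_X+D)^2\,c_2(\mathbb E)$. Blowing up a smooth point of $D$ lowers $(K_X+D)^2$ by one. So the equality of virtual classes in~\cite{AW}, which holds in every degree, does not extend to boundary modifications.
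\end{example}

\end{document}
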